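# A short elementary proof of the error bound for rank-one multi-reference factor analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud, Landa and Shkolnisky bounded the error of frequency marching for recovering a signal from scaled, shifted and noisy copies. Their proof rests on operator-norm concentration for sample covariances of vectors with dependent sub-exponential entries. We prove a stronger bound from a telescoping product and one scalar moment count, without any concentration or matrix perturbation theorem. In a separate last section we also prove the sample complexity $O(1/\mathrm{SNR}^4)$, uniformly in the signal length, that they observed numerically for flat spectra.

## 1. Setting and results

### The model and the estimator

Let $\theta\in\mathbb C^L$ be a unit vector, with $L\ge2$ (the case $L=1$ is trivial). We observe $N$ independent copies of $a\,\mathcal R_s\theta+\sigma\xi$. Here $\mathcal R_s$ is the cyclic shift by a random $s\in\mathbb Z_L$, $a\sim\mathcal{CN}(0,\lambda)$, $\xi\sim\mathcal{CN}(0,I)$, and $s,a,\xi$ are independent. The law of $s$ is uniform in [1], but may be arbitrary here. Put $\mathrm{SNR}=\lambda/(L\sigma^2)$.

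Let $t$ be the unitary Fourier transform of $\theta$, let $\omega=e^{-2\pi i/L}$, and read indices modulo $L$. In Fourier coordinates an observation is
$$y_k=a\,\omega^{sk}t_k+\sigma\xi_k,$$
where $\xi$ is again standard Gaussian. Define
$$u_k=t_k\bar t_{k+1},\qquad v=u/\|u\|,\qquad \gamma=L\|u\|^2,\qquad \delta=\min_k|u_k|.$$
As in [1], we assume $\delta>0$. Cauchy–Schwarz gives $\sum_k|u_k|\le1$, so
$$\delta\sqrt L\le\|u\|\le1,\qquad L\delta\le1,\qquad |t_k|\ge\delta. \tag{1}$$

Write $\langle\cdot\rangle$ for the average over the $N$ observations. Algorithm 1 of [1] is as follows.

1. With $z_k=y_k\bar y_{k+1}$, form
$$p_k=\langle|y_k|^2\rangle-\sigma^2,\qquad M=\langle zz^*\rangle-\operatorname{diag}\big(\sigma^2(p_k+p_{k+1})+\sigma^4\big).$$
2. Take a unit eigenvector $w$ for the largest eigenvalue of $M$. Write $w_k=|w_k|g_k$ with $|g_k|=1$, and choose the global phase of $w$ so that $\prod_k g_k=1$.
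3. Put $m=\sqrt p/\|\sqrt p\|$, with entrywise principal square roots. Return the vector $\tilde\theta$ whose Fourier transform is
$$\tilde t_k=m_k\,\bar g_0\bar g_1\cdots\bar g_{k-1},\qquad 0\le k<L.$$

The term $\sigma^4$ does not affect $w$. Our results hold for every choice left open in step 2, including the one made in [1]. If $p=0$, take $m$ to be any unit vector. The errors in the signal and in the eigenvector are
$$\mathrm{err}=\min_{s,\ |\alpha|=1}\|\theta-\alpha\mathcal R_s\tilde\theta\|=\min_{s,\ |\alpha|=1}\big\|\tilde t-\alpha(\omega^{sk}t_k)_k\big\|,\qquad \mathrm{err}_w=\min_s\|w-\omega^sv\|.$$

### What was known

The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 2.4]). *If $N>2L$ is large enough, then*
$$\mathrm{err}\le b_0+\sigma^2b_2+\sigma^3b_3+\sigma^4b_4,$$
*where the random variables $b_j$ do not depend on $\sigma$. Moreover, there are absolute positive constants such that*
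$$b_4\le\frac{C_4}{\gamma\delta^4}\sqrt{\frac{L^5}{\lambda^4N}}$$
*with probability at least $1-C_1Le^{-c_1\sqrt L}-C_2Ne^{-c_2N^{1/4}}$.*

The printed bound on $b_4$ carries a stray factor $\sigma^4$. We state the version derived in [1, Appendix D].

The proof in [1] occupies Appendices A, B and D. It splits a dependent noise vector into independent blocks, and applies Bernstein's inequality and a large deviation bound of Erdős, Yau and Yin. It then truncates, invokes the covariance theorem of Adamczak, Litvak, Pajor and Tomczak-Jaegermann [2], and removes the truncation. The result is transferred to $\tilde\theta$ through the Davis–Kahan theorem, the pseudoinverse of a circulant matrix, and several case distinctions.

We know of no other proof. The sequel [3] proves consistency of a different procedure for higher rank. The general theory of [4] gives sample-complexity exponents for other estimators, with model-dependent constants.

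### What is new

Throughout, $C$ and the constants implicit in $\lesssim$ are absolute.

**Theorem 1.** *For every $N\ge1$ there is a random variable $Z\ge0$, not depending on $\sigma$, such that for all $\sigma\ge0$ simultaneously*
$$\max(\mathrm{err},\,L\,\mathrm{err}_w)\le\Big(1+\frac{\sigma^4}{\lambda^2}\Big)\frac{L^2Z}{\delta\sqrt{\gamma N}},$$
*and $\Pr(Z>C\tau^2)\le e^{-\tau}$ for all $\tau\ge1$.*

**Theorem 1 implies Theorem A.** Take $b_0=L^2Z/(\delta\sqrt{\gamma N})$, $b_2=b_3=0$, $b_4=b_0/\lambda^2$ and $\tau=\sqrt L$. By (1), $\delta\sqrt{\gamma L}=L\delta\|u\|\le1$. Hence, with probability at least $1-e^{-\sqrt L}$,
$$b_4\le\frac{CL^3}{\lambda^2\delta\sqrt{\gamma N}}\le\frac{C}{\gamma\delta^2}\sqrt{\frac{L^5}{\lambda^4N}}.\qquad\square$$

This improves Theorem A by the factor $\delta^2\le L^{-2}$. It also has a smaller failure probability, holds for every $N$, and controls all the coefficients $b_j$.

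Two other results of [1] follow at once. Dividing by $L$ gives the eigenvector error bound of [1, Lemma 2.1 and Theorem 2.2]. Taking $\tau=2\log N$ and applying Borel–Cantelli gives consistency with a rate: for fixed parameters, $\mathrm{err}=O(\log^2N/\sqrt N)$ almost surely.

The proof of Theorem 1 is all of Section 2. Its deterministic half is efficient enough that the matrix $M$ need only be estimated entry by entry. Dependence between entries is then irrelevant, and the operator-norm estimate of [1] is not needed.

The estimator and the formula for $\mathbb EM$ come from [1]. Our eigenvector step is the variational argument of Vu and Lei [5]. The moment count is the classical one behind Khintchine's inequality; see [6] for more refined inequalities of this kind. We prove each of these steps below.

## 2. Proof of Theorem 1

Dividing $y$ and $\sigma$ by $\sqrt\lambda$ changes neither $w$ nor $\tilde\theta$, so assume $\lambda=1$. Put
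$$\Delta=M-2uu^*,\qquad f_k=p_k-|t_k|^2,\qquad \varepsilon^2=\|\Delta\|_F^2+\|f\|^2.$$
Theorem 1 follows from the next two lemmas, with $Z=6W$.

**Lemma 1 (deterministic).** $\displaystyle\max(\mathrm{err},\,L\,\mathrm{err}_w)\le\frac{6\sqrt L\,\varepsilon}{\delta\|u\|}=\frac{6L\varepsilon}{\delta\sqrt\gamma}$.

*Proof.* For unit vectors $x,x'$ and reals $r\ge0$, $r'>0$, the triangle inequality gives
$$r'\|x-x'\|\le|r'-r|+\|rx-r'x'\|\le2\|rx-r'x'\|. \tag{2}$$

*Magnitudes.* Let $|t|=(|t_k|)_k$. Since $\operatorname{Re}\sqrt{p_k}\ge0$, we have $\big|\sqrt{p_k}+|t_k|\big|\ge\delta$, and hence $\big|\sqrt{p_k}-|t_k|\big|\le|f_k|/\delta$. By (2),
$$\big\|m-|t|\big\|\le2\|f\|/\delta.$$

*Eigenvector.* Let $c=|v^*w|$ and $D=ww^*-vv^*$. Choose $|\beta|=1$ with $(\beta v)^*w=c$. Then
$$\|w-\beta v\|^2=2(1-c)\le2(1-c^2)=\|D\|_F^2.$$
Since $w$ maximizes the quadratic form of $M$ on the unit sphere,
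$$0\le w^*Mw-v^*Mv=2\|u\|^2(c^2-1)+\operatorname{tr}(\Delta D)\le-\|u\|^2\|D\|_F^2+\varepsilon\|D\|_F.$$
Thus $\|w-\beta v\|\le\varepsilon/\|u\|^2$.

*Phases.* Let $h_k=t_k/|t_k|$, so that $v_k$ has phase $h_k\bar h_{k+1}$. Define $\phi_k\in[-\pi,\pi]$ by
$$g_k=\beta\,h_k\bar h_{k+1}\,e^{i\phi_k}. \tag{3}$$
By (2) in dimension one, $|\phi_k|\le\frac\pi2|e^{i\phi_k}-1|\le\pi|w_k-\beta v_k|/|v_k|$. Since $|v_k|\ge\delta/\|u\|$, Cauchy–Schwarz gives
$$\sum_k|\phi_k|\le\frac{\pi\sqrt L\,\varepsilon}{\delta\|u\|}. \tag{4}$$

*Marching.* Let $\mu$ be the mean of the $\phi_k$. The product of (3) over all $k$ reads $1=(\beta e^{i\mu})^L$, so $\beta e^{i\mu}=\omega^{-s}$ for some integer $s$. The partial products of (3) therefore telescope to
$$\tilde t_k=\bar h_0\,\omega^{sk}h_k\,m_k\,e^{-i\psi_k},\qquad \psi_k=\sum_{l<k}(\phi_l-\mu)=\sum_{l=0}^{L-1}\Big(\mathbf 1_{l<k}-\frac kL\Big)\phi_l. \tag{5}$$
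Comparing $\tilde t_k$ with $\bar h_0\omega^{sk}t_k$, we get
$$\mathrm{err}\le\frac{2\|f\|}{\delta}+\Big(\sum_k|t_k|^2\psi_k^2\Big)^{1/2}. \tag{6}$$
Now $|\psi_k|\le\sum_l|\phi_l|$ and $\|t\|=1$, so (4) and (1) give the bound on $\mathrm{err}$. They also give the bound on $\mathrm{err}_w$, because
$$L\,\mathrm{err}_w\le L\|w-\beta v\|+L|\mu|\le\frac{L\varepsilon}{\|u\|^2}+\sum_k|\phi_k|.\qquad\square$$

**Lemma 2 (probabilistic).** *There is a random variable $W\ge0$, not depending on $\sigma$, such that $\varepsilon\le(1+\sigma^4)LW/\sqrt N$ for all $\sigma\ge0$, and $\Pr(W>C\tau^2)\le e^{-\tau}$ for all $\tau\ge1$.*

*Proof.* Condition on the shifts. All bounds below are uniform in them.

*Centering.* Each observation $y$ is now a circular complex Gaussian vector with covariance
$$K_{kl}=\omega^{s(k-l)}t_k\bar t_l+\sigma^2\mathbf 1_{k=l}.$$
The Gaussian fourth-moment (Isserlis) formula gives
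$$\mathbb E\,z_k\bar z_l=K_{k,k+1}K_{l+1,l}+K_{kl}K_{l+1,k+1}=2u_k\bar u_l+\mathbf 1_{k=l}\big(\sigma^2|t_k|^2+\sigma^2|t_{k+1}|^2+\sigma^4\big).$$
The entries $\Delta_{kl}$ and $f_k$ are, respectively, the sample averages of
$$z_k\bar z_l-2u_k\bar u_l-\mathbf 1_{k=l}\big(\sigma^2|y_k|^2+\sigma^2|y_{k+1}|^2-\sigma^4\big)\quad\text{and}\quad|y_k|^2-\sigma^2-|t_k|^2. \tag{7}$$
These are polynomials in $\sigma$ of degree at most $4$. They have mean zero for every $\sigma$, so each of their coefficients has mean zero.

Regard $(\Delta,f)$ as a real vector with at most $3L^2$ coordinates, and expand it as $\sum_{j=0}^4\sigma^jV_j$. Since $\sigma^j\le1+\sigma^4$, the first assertion holds with
$$W=\frac{\sqrt N}{L}\sum_{j=0}^4\|V_j\|.$$

*One coordinate.* Each coordinate of $V_j$ is the average $\langle X\rangle$ of independent centered real variables $X_1,\dots,X_N$. By (7), $X_n$ is the real or imaginary part of a polynomial of degree at most $4$ in standard complex Gaussians and their conjugates. The moduli of its coefficients sum to at most $16+2+8+1=27$. A standard complex Gaussian $G$ has $\mathbb E|G|^{4r}=(2r)!\le4^r(r!)^2$. So the inequalities of Hölder and Minkowski give
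$$\mathbb E|X_n|^r\le108^r(r!)^2\qquad(r=0,1,2,\dots).$$

For even $q\ge2$, expand
$$\mathbb E\Big(\sum_nX_n\Big)^q=\sum_{r_1+\dots+r_N=q}\frac{q!}{r_1!\cdots r_N!}\prod_n\mathbb EX_n^{r_n}.$$
Each term is at most $108^q\,q!\prod_nr_n!\le108^q(q!)^2$ in modulus, and it vanishes if some $r_n=1$. In any remaining term, the nonzero $r_n$, read in order, form a composition of $q$ with at most $q/2$ parts. There are at most $2^q$ compositions, and at most $N^{q/2}$ ways to place the parts of each. Hence
$$\|\langle X\rangle\|_{q}\le216\,q^2/\sqrt N, \tag{8}$$
where $\|\cdot\|_q=(\mathbb E|\cdot|^q)^{1/q}$.

*All coordinates.* The triangle inequality for $\|\cdot\|_{q/2}$, applied to the sum of the squared coordinates, gives
$$(\mathbb E\|V_j\|^q)^{1/q}\le\sqrt3\,L\cdot216\,q^2/\sqrt N.$$
Thus $\|W\|_q\lesssim q^2$. Choose an even $q\in[\tau,2\tau]$. Markov's inequality gives $\Pr(W>e\|W\|_q)\le e^{-q}\le e^{-\tau}$. $\square$

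This completes the proof of Theorem 1, and hence of Theorem A.

## 3. A complement: the numerically observed rate

This section is not needed for Theorem A. It removes one more factor of $L$, in expectation, by using the cancellation in the sum $\psi_k$.

**Theorem 2.** *For all $N\ge1$ and $\sigma\ge0$,*
$$\mathbb E\,\mathrm{err}\le C\Big(1+\frac{\sigma^4}{\lambda^2}\Big)\frac{L}{\delta\sqrt{\gamma N}}.$$

In [1], Theorem A is summarized as $N=O(L/\mathrm{SNR}^4)$. That summary suppresses the dependence on $\delta$, which is always at most $1/L$. For a flat spectrum, as in the experiments of [1], we have $|t_k|^2=\delta=1/L$ and $\gamma=1$. For $\sigma^2\ge\lambda$ and fixed accuracy, the three bounds then ask for the following sample sizes.

| Bound | Order of $N$ |
|---|---|
| Theorem A (the term $\sigma^4b_4$) | $L^9/\mathrm{SNR}^4$ |
| Theorem 1 (fixed $\tau$) | $L^2/\mathrm{SNR}^4$ |
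| Theorem 2 | $1/\mathrm{SNR}^4$ |

The last is the rate that [1] reports from experiments without proof.

*Proof of Theorem 2.* Again take $\lambda=1$ and condition on the shifts. Put
$$\rho=1+\sigma^4,\qquad \eta=\frac{\rho\sqrt L}{\delta\|u\|\sqrt N}.$$
We must show $\mathbb E\,\mathrm{err}\lesssim\eta$. Since $\mathrm{err}\le2$, we may assume $\eta\le1$. Then $N\ge L^3$ by (1).

*Moments.* Write $\Delta=\langle Y\rangle$, where the independent centered Hermitian matrices $Y_1,\dots,Y_N$ have the entries in (7). Fix unit vectors $x,x'$.

The variable $x^*z$ is a quadratic form in $y$ whose matrix has Frobenius norm $1$, and $K$ has operator norm $1+\sigma^2$. By diagonalization, the real and imaginary parts of $x^*z$ are each distributed as a sum $\sum_jd_j|G_j|^2$. Here the $G_j$ are independent standard complex Gaussians and $\sum_jd_j^2\le(1+\sigma^2)^2$. Such a sum has fourth central moment at most $9(\sum_jd_j^2)^2$. Also $|\mathbb E\,x^*z|=|x^*u|\le1$. Hence $\mathbb E|x^*z|^4\lesssim\rho^2$.

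Apply Cauchy–Schwarz to the term $zz^*$ of $Y_n$, and use $\sum_k|x_kx'_k|\le1$ for the diagonal term. This gives $\mathbb E|x^*Y_nx'|^2\lesssim\rho^2$. Consequently
$$\mathbb E\|Y_nx\|^2\lesssim L\rho^2,\qquad\mathbb E|x^*\Delta v|^2\lesssim\frac{\rho^2}{N},\qquad\mathbb E\|\Delta v\|^2\lesssim\frac{L\rho^2}{N}. \tag{9}$$

Next expand
$$\mathbb E\|\Delta^2v\|^2=N^{-4}\sum_{n_1,\dots,n_4}\mathbb E\,v^*Y_{n_1}Y_{n_2}Y_{n_3}Y_{n_4}v.$$
A term vanishes if some index occurs only once. By (9) and independence, $\|\mathbb EY_n^2\|_{\rm op}\lesssim L\rho^2$ and $\mathbb E\|Y_nY_{n'}v\|^2\lesssim L^2\rho^4$ for $n\ne n'$. With Cauchy–Schwarz, each of the at most $3N^2$ terms with two distinct pairs of indices is therefore $O(L^2\rho^4)$. Each of the $N$ remaining terms is at most $\mathbb E\|Y_n\|_F^4\lesssim L^4\rho^4$, by Lemma 2 for a single observation. Since $N\ge L^2$,
$$\mathbb E\|\Delta^2v\|\lesssim L\rho^2/N. \tag{10}$$

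*Linearization.* Let $\Omega$ be the event $\|\Delta\|_F\le\|u\|^2/2$. By Lemma 2, Markov's inequality and (1),
$$\Pr(\Omega^c)\lesssim\frac{L\rho}{\|u\|^2\sqrt N}\le\eta.$$
On $\Omega$, the largest eigenvalue $\nu$ of $M$ satisfies $\nu\ge v^*Mv\ge\|u\|^2\ge2\|\Delta\|_F$. The equation $(\nu I-\Delta)w=2(u^*w)u$ shows that $w$ is a nonzero multiple of $(I-\Delta/\nu)^{-1}v=v+r$. The geometric series gives
$$\|r\|\le\frac{2\|\Delta v\|}{\|u\|^2},\qquad\Big\|r-\frac{\Delta v}{\nu}\Big\|\le\frac{2\|\Delta^2v\|}{\|u\|^4}.$$

Formulas (5) and (6) hold for any unimodular $\beta$ in (3). Take $\beta$ to be the phase of this multiple, so that $\phi_l$ is an argument of $1+r_l/v_l$. Then
$$|\phi_l-\operatorname{Im}(r_l/v_l)|\lesssim|r_l/v_l|^2,$$
by Taylor's formula when $|r_l/v_l|\le\frac12$, and because $|\phi_l|\le\pi$ otherwise.

Let $x^{(k)}$ be the deterministic vector with entries $(\mathbf 1_{l<k}-k/L)/\bar v_l$. Its norm is at most $\sqrt L\|u\|/\delta$. By (5),
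$$\psi_k=\operatorname{Im}\big(x^{(k)*}r\big)+O\big(\|u\|^2\|r\|^2/\delta^2\big),$$
so on $\Omega$
$$|\psi_k|\lesssim\frac{|x^{(k)*}\Delta v|}{\|u\|^2}+\frac{\sqrt L\,\|\Delta^2v\|}{\delta\|u\|^3}+\frac{\|\Delta v\|^2}{\delta^2\|u\|^2}.$$
By (9), the first term has second moment $O(\eta^2)$. The other two do not depend on $k$, and have mean $O(\eta^2)$ by (9), (10) and (1). Finally, (8) with $q=2$ gives $\mathbb E\|f\|/\delta\lesssim\rho\sqrt L/(\delta\sqrt N)\le\eta$.

Use (6) on $\Omega$ and $\mathrm{err}\le2$ off it. Since $\sum_k|t_k|^2=1$, we obtain $\mathbb E\,\mathrm{err}\lesssim\eta+\eta^2\lesssim\eta$. $\square$

## References

1. Y. Aizenbud, B. Landa and Y. Shkolnisky, *Rank-one multi-reference factor analysis*, arXiv:1905.12442 (2019). Numbering follows the arXiv version.
2. R. Adamczak, A. Litvak, A. Pajor and N. Tomczak-Jaegermann, *Sharp bounds on the rate of convergence of the empirical covariance matrix*, C. R. Math. Acad. Sci. Paris 349 (2011), 195–200.
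3. B. Landa and Y. Shkolnisky, *Multi-reference factor analysis: low-rank covariance estimation under unknown translations*, arXiv:1906.00211 (2019).
4. A. Balanov, T. Bendory and D. Edidin, *Sample complexity of weak-signal latent-variable models*, arXiv:2610.24770 (2026).
5. V. Q. Vu and J. Lei, *Minimax rates of estimation for sparse PCA in high dimensions*, arXiv:1202.0786 (2012), Section 3.2.
6. A. K. Kuchibhotla and A. Chakrabortty, *Moving beyond sub-Gaussianity in high-dimensional statistics: applications in covariance estimation and linear regression*, arXiv:1804.02605 (2018).
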